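\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\Dt{\partial_t}
\def\eb{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Inertial manifolds for damped Schr\"odinger equations]
{Inertial manifolds for damped driven nonlinear Schr\"odinger equations with periodic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the driven cubic Schr\"odinger equation with damping $\gamma(1-\Delta)^\theta$ on the circle and, in the defocusing case, on the two-dimensional torus. We prove that it has a $C^1$ inertial manifold for every $\theta\in(0,1]$ and every smooth force, although for small $\theta$ the gaps between the decay rates tend to zero. The restriction $\theta>0$ is sharp: for the classical weakly damped equation ($\theta=0$) we find smooth time-independent forces for which no finite-dimensional $C^1$ manifold contains all complete bounded trajectories. The existence proof iterates the spatio-temporal averaging of Kostianko, Sun and Zelik to an arbitrarily high order.
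\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s0}
A dissipative PDE in a bounded domain is expected to lose all but finitely many of its degrees of freedom as time goes on. One rigorous form of this expectation is that the global attractor has finite dimension, and this is known for a great many equations, see \cite{T97}. However, the reduced equations obtained from it are in general only H\"older continuous, see \cite{Z14}. A much stronger form is the existence of an \emph{inertial manifold} (IM), a notion due to Foias, Sell and Temam \cite{FST88}. This is a finite-dimensional invariant manifold such that every solution approaches a solution on it exponentially fast. The long-time dynamics is then described by a regular system of ODEs.

The classical construction of an IM needs a gap between two consecutive decay rates of the linear part which is large in comparison with the Lipschitz constant of the nonlinearity. Mallet-Paret and Sell \cite{MS88} showed that a gap of unit size is enough for scalar reaction-diffusion equations on the 3D torus. Their spatial averaging principle has since been applied to other models, see \cite{KLSZ}, and Guo \cite{Guo} used a quantitative planar version of it for the hyperviscous Navier--Stokes equations. For complex-valued unknowns the equation of variations contains a term with $\bar v$ which survives spatial averaging. Kostianko \cite{K20} observed that dispersion makes this term oscillate rapidly, so that it can be removed by a change of variables close to the identity. Kostianko, Sun and Zelik \cite{KSZ} turned this \emph{spatio-temporal averaging} into a construction of an IM for the 3D complex Ginzburg--Landau equation, using ``floating'' cones which depend on the pair of solutions being compared. In all these works the gaps between the decay rates are bounded away from zero.

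In this paper we use the idea of \cite{K20,KSZ} in a situation where the gaps tend to zero. We consider the damped driven nonlinear Schr\"odinger equation
\begin{equation}\label{0.nls}
\Dt u-i\Delta u+i\sigma(|u|^2-\beta)u+\gamma(1-\Delta)^\theta u=f(x)
\end{equation}
on $\T^d=(\R/2\pi\Z)^d$. Here $\gamma>0$, $\beta\in\R$, $\theta\in[0,1]$, $f\in C^\infty(\T^d,\C)$, and throughout the paper
\begin{equation}\label{0.cases}
\text{either }\ d=1,\ \sigma=\pm1,\qquad\text{or }\ d=2,\ \sigma=1.
\end{equation}
For $\theta=0$ this is the weakly damped Schr\"odinger equation, known in optics as the Lugiato--Lefever equation \cite{LL}. For $\theta=1$ it is an equation of Ginzburg--Landau type. For fractional dissipation see, e.g., \cite{DM}.

For $\theta=0$ and $d=1$, a finite-dimensional attractor was constructed by Ghidaglia \cite{Gh}, see also \cite{W95}. Goubet proved that it is smooth \cite{Go96} and constructed \emph{approximate} inertial manifolds \cite{Go97}. As for exact IMs, the spectral gap condition is available for forces of arbitrary size if $d=1$ and $\theta>1/2$, where the gaps are of order $n^{2\theta-1}$. It is also available if $d=2$ and $\theta=1$, since the gaps between sums of two squares are unbounded. To the best of our knowledge, the existence of an IM has been open in all the other cases, including $\theta=0$. Our two results locate the threshold in the class of $C^1$ manifolds (see Definition \ref{Def.IM}).

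\begin{theorem}\label{Th.A}
Let $\theta\in(0,1]$. Then, for all $\gamma>0$, $\beta\in\R$ and $f\in C^\infty$, equation \eqref{0.nls} has a $C^1$ inertial manifold.
\end{theorem}

\begin{theorem}\label{Th.B}
Let $\theta=0$ and $\beta=4\gamma$. For all $\gamma\in(0,\frac12)$ outside a countable set, there is a non-empty open set of forces in $C^\infty(\T^d)$ with the following property. For every $f$ in a residual subset of it, no finite-dimensional $C^1$ submanifold of $H^2$ contains all complete bounded trajectories of \eqref{0.nls}. In particular, there is no $C^1$ inertial manifold.
\end{theorem}

Let us explain the proof of Theorem \ref{Th.A}. If the spectrum of $1-\Delta$ is cut at a level $N$, we can count only on a gap of order $N^{\theta-1}$, whereas the nonlinearity is of order one. In \cite{KSZ} dispersion is used once, to remove the mean value of the coefficient of $\bar v$. We use it to remove also every interaction between nearby Fourier modes on opposite sides of the cut. A lattice point lemma of spatial averaging type guarantees that the corresponding divisors are at least a small power of $N$. Each averaging step then gains a power of $N$, and after finitely many steps these interactions are weaker than the gap. The remaining ones are not small. But all our transformations are symplectic, so near the cut the remaining interactions are skew-symmetric and do not contribute to the cone inequality.

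Iterated averaging of this kind is familiar from the study of Sobolev norms for time-dependent linear Schr\"odinger equations, see \cite{Nen,Bou,Del,BGMR}. Two further difficulties have to be handled here. The transformations must disturb the damping by less than the vanishing gap. Moreover, averaging of high order needs smoothness uniformly in $N$, which the trajectories on an IM do not have. We overcome the second difficulty by mollifying the coefficients forward in time and by a two-sided variant of the cut-off operator of \cite{MS88}, which opens a large gap whenever the mollification is inaccurate.

The obstruction behind Theorem \ref{Th.B} was discovered by Mora and Sol\`a-Morales \cite{MSM} for damped wave equations: a trajectory may enter an equilibrium along infinitely many modes with the same decay rate. They vary the nonlinearity, while here it is fixed and only the force may be varied. Theorem \ref{Th.B} does not exclude manifolds which are merely Lipschitz, and we leave this question open.

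Section \ref{s1} contains the a priori estimates, the lattice point lemma and the cut-off procedure. The averaging is carried out in Section \ref{s2}, where the cone inequality is obtained. Theorems \ref{Th.A} and \ref{Th.B} are proved in Sections \ref{s3} and \ref{s4} respectively.

\section{Notations and preliminaries}\label{s1}
We regard $H:=L^2(\T^d,\C)$, with normalized measure, as a real Hilbert space with the product $\<u,v\>=\operatorname{Re}\int u\bar v$ and the norm $\|\cdot\|$. We set
$$
A:=1-\Delta,\quad \Gamma:=\gamma A^\theta,\quad \lambda_n:=1+|n|^2,\quad
\|u\|_\ell^2:=\sum_{n\in\Z^d}\lambda_n^\ell|u_n|^2,
$$
where $u_n$ are the Fourier coefficients, so that $\|\cdot\|_\ell$ is the norm of $H^\ell$. The orthoprojector onto the modes with $\lambda_n\le N$ is denoted by $P=P_N$, and
$$
Q:=1-P,\qquad J:=Q-P,\qquad V(z):=\<Jz,z\>=\|Qz\|^2-\|Pz\|^2.
$$
Until Section \ref{s4} we assume that $0<\theta\le1$. In this section and the next one, the constants $c,C>0$ depend neither on $N$ nor on the solutions considered, unless stated otherwise.

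\begin{proposition}\label{Prop.dis}
Equation \eqref{0.nls} generates a semigroup $S(t)$ in $H^2$ which is continuous in every $H^\ell$, $\ell\ge2$. For every $\ell$ there is $R_\ell$ such that the ball $\{\|u\|_\ell\le R_\ell\}$ absorbs all bounded subsets of $H^2$.
\end{proposition}
\begin{proof}
The equation is locally well-posed in the algebra $H^\ell$, $\ell\ge2$. Its solutions are smooth for $t>0$ because
\begin{equation}\label{1.smooth}
\|e^{-t(iA+\Gamma)}u\|_{\ell+\theta}\le Ct^{-1/2}\|u\|_\ell.
\end{equation}
First, $\frac d{dt}\|u\|^2+\gamma\|u\|^2\le\gamma^{-1}\|f\|^2$. Next, $\mathcal E:=\frac12\|u\|_1^2+\frac\sigma4\|u\|_{L^4}^4$ satisfies
$$
\frac d{dt}\mathcal E=-\gamma\|u\|_{1+\theta}^2-\sigma\<\Gamma u,|u|^2u\>+\<Au+\sigma|u|^2u,f\>.
$$
By subordination, $e^{-tA^\theta}$ is the convolution with a positive measure of mass $e^{-t}$. Differentiating $\|e^{-tA^\theta}u\|_{L^4}^4\le e^{-4t}\|u\|^4_{L^4}$ at $t=0$ gives $\<\Gamma u,|u|^2u\>\ge\gamma\|u\|^4_{L^4}$, which we use if $\sigma=1$. If $\sigma=-1$ and $d=1$, we use $\|u\|^2_{L^\infty}\le C\|u\|\|u\|_1$ and
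$$
|\<\Gamma u,|u|^2u\>|\le C\|u\|^2_{L^\infty}\|u\|_\theta^2\le C(\|u\|)\,\|u\|_{1+\theta}^{(1+2\theta)/(1+\theta)},
$$
where the last exponent is less than $2$. In both cases
$$
\frac d{dt}\mathcal E+\gamma\mathcal E+\frac\gamma4\|u\|^2_{1+\theta}\le C(\|u\|),\qquad \mathcal E\ge\frac14\|u\|_1^2-C(\|u\|).
$$
Thus $\int_t^{t+1}\|u\|^2_{1+\theta}$ is bounded, and for large $t$ the bound does not depend on the initial data. Finally, $H^{1+\theta}\subset L^\infty$ and
$$
\frac d{dt}\|u\|_\ell^2+\gamma\|u\|^2_{\ell+\theta}\le C_\ell\|u\|^2_{L^\infty}\|u\|_\ell^2+C_\ell.
$$
This gives global existence. The uniform Gronwall lemma, applied successively with $\ell=1+\theta,1+2\theta,\dots$, gives the absorbing balls.
\end{proof}

The next lemma is the spatial part of the averaging. Statements of this type go back to \cite{MS88}, and a version with larger exponents is given in \cite{Guo}. We include a short proof of the form we need.

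\begin{lemma}\label{Lem.lat}
There are infinitely many $N\in\mathbb N$ such that, for $n,m\in\Z^d$,
\begin{equation}\label{1.lat}
\lambda_n\le N<\lambda_m,\quad |n-m|\le N^{1/16}\quad\Longrightarrow\quad\lambda_m-\lambda_n\ge N^{1/16}.
\end{equation}
\end{lemma}
\begin{proof}
It suffices to treat $d=2$. Let $N\in[Y,2Y]$ violate \eqref{1.lat} for a pair $n,m$, and put $y:=(2Y)^{1/16}$, $k:=m-n$. Then $0<|k|\le y$ and $0<2n\cdot k+|k|^2<y$, so $|n\cdot k|\le y^2$. Also $|N-|n|^2|\le2y$. The integer $j:=|n_1k_2-n_2k_1|$ satisfies $j\le y\sqrt{2Y}$ and $|k|^2|n|^2=j^2+(n\cdot k)^2$. Hence $|N-j^2/|k|^2|\le3y^4$. There are at most $Cy^3Y^{1/2}$ pairs $(k,j)$, so at most $Cy^7Y^{1/2}=O(Y^{15/16})$ integers $N\in[Y,2Y]$ violate \eqref{1.lat}.
\end{proof}

From now on $N$ is a large integer satisfying \eqref{1.lat}, and $o(1)$ refers to $N\to\infty$. We fix an integer $r\ge256/\theta^2$ and put
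\begin{equation}\label{1.par}
\rho:=N^{\theta/64},\qquad s:=2r+2,\qquad R:=R_s+1.
\end{equation}
Then $\rho^4\le N^{1/16}$ and $\rho^{-r}\le N^{-4/\theta}\le N^{-4}$.

We now modify the equation outside the ball $\{\|u\|_s\le R\}$. Choose a \emph{real} function $g\in C_0^\infty(\R)$ such that $F(u):=g(|u|^2)u$ coincides with $\sigma(|u|^2-\beta)u-u$ for all $u$ in this ball. Let $\psi$ be a smooth non-decreasing function which equals $0$ on $(-\infty,R^2]$ and $1$ on $[4R^2,\infty)$, and put $\varphi:=\psi^r$. Let $B$ be the Fourier multiplier with symbol $\min\{\lambda_n/N,1\}^s$. For $\Pi\in\{P,Q\}$ define
$$
|u|_\Pi^2:=N^s\<B\Pi u,u\>,\qquad T_\Pi(u):=\varphi(|u|_\Pi^2)\,B\Pi u.
$$
Thus $|u|_P=\|Pu\|_s$ and $|u|_Q=N^{s/2}\|Qu\|\le\|Qu\|_s$, and both maps $T_\Pi$ vanish for $\|u\|_s\le R$.

\begin{lemma}\label{Lem.T}
The map $T_\Pi:H\to H$ is smooth. Its derivative is symmetric, commutes with $J$, and satisfies
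$$
T_\Pi'(u)\ge\varphi(|u|^2_\Pi)B\Pi,\qquad \|T'_\Pi(u)\|\le C\varphi(|u|_\Pi^2)^{1-1/r}.
$$
\end{lemma}
\begin{proof}
We have $T'_\Pi(u)v=\varphi B\Pi v+2N^s\varphi'\<B\Pi u,v\>B\Pi u$. The second operator is non-negative. Its norm is at most $2|u|^2_\Pi\varphi'\le8R^2\varphi'$, and $\varphi'\le C\psi^{r-1}$.
\end{proof}

The modified equation is
\begin{equation}\label{1.mod}
\Dt u+(iA+\Gamma)u+iF(u)=f+K\big(T_P(u)-T_Q(u)\big),
\end{equation}
where the constant $K>0$, fixed in \eqref{1.K} below, is independent of $N$. It coincides with \eqref{0.nls} as long as $\|u\|_s\le R$. The nonlinear terms are globally Lipschitz in $H$, uniformly in $N$, so \eqref{1.mod} generates a semigroup $S_N(t)$ in $H$. We always extend its solutions to all later times. Since $F$ is bounded and $\<T_Q(u),Qu\>\ge0$, multiplication by $Qu$ gives
\begin{equation}\label{1.Q}
\|Qu(t)\|\le\|Qu(t_0)\|+C,\qquad t\ge t_0.
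\end{equation}

Let $u_1,u_2$ be two solutions of \eqref{1.mod}, possibly equal, and let $u^\tau:=(1-\tau)u_1+\tau u_2$. The \emph{equation of variations} for this pair is
\begin{equation}\label{1.var}
\Dt v+(iA+\Gamma)v+i(av+b\bar v)+KJWv=0,
\end{equation}
where
\begin{gather*}
a:=\int_0^1\big(g(|u^\tau|^2)+g'(|u^\tau|^2)|u^\tau|^2\big)\,d\tau,\qquad
b:=\int_0^1g'(|u^\tau|^2)(u^\tau)^2\,d\tau,\\
W:=\int_0^1\big(T_P'(u^\tau)+T_Q'(u^\tau)\big)\,d\tau.
\end{gather*}
The difference $u_1-u_2$ solves \eqref{1.var}. Note that $a$ is real. We also put
$$
h_\Pi(t):=\int_0^1\varphi(|u^\tau(t)|^2_\Pi)\,d\tau,\qquad h:=h_P+h_Q.
$$

\begin{lemma}\label{Lem.reg}
Consider a family of solutions of \eqref{1.mod} which is bounded in $H$ on $[t_0,t_2]$, and let $t_0<t_1<t_2$. Then the family is bounded in every $H^\ell$ on $[t_1,t_2]$. The same holds for $H$-bounded families of solutions of the corresponding equations \eqref{1.var}. The bounds may depend on $N$.
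\end{lemma}
\begin{proof}
The map $F$ sends bounded subsets of $H^\ell$ to bounded subsets of $H^\ell$. For $0\le\ell\le1$ this holds because $F$ is a Lipschitz function, and for $\ell>1$ because $H^\ell\subset L^\infty$. Moreover, $\|T_\Pi(u)\|_\ell\le\|u\|_\ell$. Hence the Duhamel formula and \eqref{1.smooth} improve a bound in $H^\ell$ to a bound in $H^{\ell+\theta}$ on a slightly shorter interval. Once $u_1,u_2$ are smooth, the last two terms of \eqref{1.var} are bounded operators in each $H^\ell$, and the same argument applies.
\end{proof}

The coefficients $a,b$ are bounded, but they are not smooth uniformly in $N$, so we mollify them. Fix a real even function $\chi\in C_0^\infty(\R^d)$ which is supported in the unit ball and equals $1$ near the origin. Fix also a real $\eta\in C_0^\infty(0,1)$ with $\int\eta=1$ and $\int\tau^j\eta(\tau)\,d\tau=0$ for $1\le j<r$. Define $\tilde a$ by its Fourier coefficients
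$$
\tilde a_k(t):=\chi(k/\rho)\int_0^1\eta(\tau)\,a_k(t+\tau/\rho)\,d\tau,
$$
and define $\tilde b$ in the same way. Then $\tilde a$ is real, and
\begin{equation}\label{1.moll}
\|\Dt^j\tilde a\|_{L^\infty}+\|\Dt^j\tilde b\|_{L^\infty}\le C_j\rho^j\quad(j\ge0),\qquad |a-\tilde a|+|b-\tilde b|\le C_*,
\end{equation}
where $C_*>0$ depends only on $g,\chi,\eta$. We fix
\begin{equation}\label{1.K}
K:=2^{s+5}C_*.
\end{equation}
The mollification is accurate unless the cut-off is active, in the following sense.

\begin{lemma}\label{Lem.moll}
If $h(t)<\frac14$, then $\|a(t)-\tilde a(t)\|+\|b(t)-\tilde b(t)\|\le C\rho^{-r}$.
\end{lemma}
\begin{proof}
We first claim that $|u_j(t)|_\Pi\le4R$ for $j=1,2$ and $\Pi=P,Q$. Otherwise we may assume that $|u_1|_\Pi\ge\max\{4R,|u_2|_\Pi\}$. Then $|u^\tau|_\Pi\ge(1-2\tau)|u_1|_\Pi\ge2R$ for $\tau\le\frac14$, so $h_\Pi\ge\frac14$, a contradiction.

Let $w_j$ solve
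$$
\Dt w_j+(iA+\Gamma)w_j+iF(w_j)=f,\qquad w_j(t)=Pu_j(t).
$$
Since $\|w_j(t)\|_s\le4R$, we have $\|w_j\|_s\le C$ on an interval $[t,t+\tau_0]$ with $\tau_0$ independent of $N$. Differentiating the equation gives $\|\Dt^lw_j\|_{s-2l}\le C$ there for $l\le r$. The function $w_j$ solves \eqref{1.mod} up to an error of norm at most $K\|Bw_j\|\le KN^{-s/2}\|w_j\|_s$. Also $\|u_j(t)-w_j(t)\|\le4RN^{-s/2}$. By the Gronwall inequality,
$$
\|u_j-w_j\|\le CN^{-s/2}\le C\rho^{-r}\quad\text{on }[t,t+\tau_0].
$$
For large $N$ this interval contains $[t,t+1/\rho]$. The coefficients $a,b$ are smooth functions of $(u_1,u_2)\in\C^2$ with bounded derivatives. Hence, at the cost of $C\rho^{-r}$, we may replace $u_j$ by $w_j$ in their definition. The new coefficients are bounded in $C^r([t,t+\tau_0],H)\cap C([t,t+\tau_0],H^s)$. For them the estimate follows from the Taylor formula, the moment conditions on $\eta$ and the equality $\chi=1$ near the origin.
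\end{proof}

\section{Iterated spatio-temporal averaging and the cone property}\label{s2}
A bounded real-linear operator in $H$ has the form $Xv=X'v+X''\bar v$ with complex-linear $X',X''$. We write $X'_{nm},X''_{nm}$ for their matrices in the Fourier basis and set
$$
\nn X:=\sum_{k\in\Z^d}e^{|k|/\rho}\Big(\sup_{n-m=k}|X'_{nm}|+\sup_{n-m=k}|X''_{nm}|\Big).
$$
This norm is submultiplicative and dominates the operator norm in $H$. The operator norm in $H^\ell$ is at most $C_\ell\rho^{|\ell|}\nn X$. For a time-dependent operator we write $X=\mathcal O(\delta)$ if $\sup_t\nn{\Dt^jX}\le C_j\delta\rho^j$ for all $j\ge0$.

We call $X$ \emph{Hamiltonian} if $iX$ is symmetric in $H$, that is,
\begin{equation}\label{2.ham}
X'_{nm}=-\overline{X'_{mn}},\qquad X''_{nm}=X''_{-m,-n}.
\end{equation}
If $Z$ is Hamiltonian, then $e^Z$ preserves the form $\<iv,w\>$, so conjugation by $e^Z$ preserves the class of Hamiltonian operators. Our starting point is
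$$
X_0v:=i(\tilde av+\tilde b\bar v).
$$
This operator is Hamiltonian because $\tilde a$ is real. Moreover, $X_0=\mathcal O(\rho)$ by \eqref{1.moll} and the Cauchy--Schwarz inequality, since $\tilde a,\tilde b$ contain only the $O(\rho^2)$ modes with $|k|\le\rho$.

Let $\mathcal BX$ be the operator obtained from $X$ by keeping only the following entries:
\begin{itemize}
\item $X'_{nm}$, if $|n-m|\le\rho^4$ and exactly one of $\lambda_n,\lambda_m$ exceeds $N$;
\item $X''_{nm}$, if $|n-m|\le\rho^4$ and $\lambda_n,\lambda_m\ge N/4$.
\end{itemize}
These are the interactions to be averaged out. The map $\mathcal B$ is a projector which does not increase $\nn\cdot$ and preserves \eqref{2.ham}. For entries of the first kind we have, by \eqref{1.lat},
\begin{equation}\label{2.div}
\lambda_n,\lambda_m\in[N/2,2N],\qquad|\lambda_n-\lambda_m|\ge\rho^4.
\end{equation}

Given $X_l$, we define $Z_l$ by
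\begin{equation}\label{2.Z}
(Z_l')_{nm}:=\frac{(\mathcal BX_l)'_{nm}}{i(\lambda_n-\lambda_m)},\qquad
(Z_l'')_{nm}:=\frac{(\mathcal BX_l)''_{nm}}{i(\lambda_n+\lambda_m)},
\end{equation}
where the entries discarded by $\mathcal B$ are set to zero, and we put
\begin{equation}\label{2.step}
X_{l+1}:=e^{Z_l}X_le^{-Z_l}-\int_0^1e^{\tau Z_l}(\mathcal BX_l+\Dt Z_l)e^{-\tau Z_l}\,d\tau.
\end{equation}
The diagonal of $Z_0''$ corresponds to the transform used in \cite{K20,KSZ}. Finally, let $U:=e^{Z_{r-1}}\cdots e^{Z_0}$.

\begin{proposition}\label{Prop.nf}
For $0\le l\le r$ the operators $X_l,Z_l$ are Hamiltonian, and
\begin{equation}\label{2.ind}
X_l=\mathcal O(\rho),\qquad\mathcal BX_l=\mathcal O(\rho^{1-3l}),\qquad Z_l=\mathcal O(\rho^{-3-3l}).
\end{equation}
Moreover, $\nn{U^{\pm1}-1}\le C\rho^{-3}$ and
\begin{equation}\label{2.conj}
(\Dt+iA+X_r)U=U(\Dt+iA+X_0).
\end{equation}
\end{proposition}
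\begin{proof}
Assume that the assertions about $X_l$ hold, as they do for $l=0$. Formulas \eqref{2.Z} preserve the symmetries \eqref{2.ham}, and all their divisors have modulus at least $\rho^4$. Hence $Z_l$ is Hamiltonian and $Z_l=\mathcal O(\rho^{-3-3l})$. Then $X_{l+1}$ is Hamiltonian as well. Since $e^{\tau Z_l}-1=\mathcal O(\rho^{-3-3l})$ for $|\tau|\le1$ and $\Dt Z_l=\mathcal O(\rho^{-2-3l})$, we get
$$
X_{l+1}=X_l-\mathcal BX_l+\mathcal O(\rho^{-2-3l}).
$$
As $\mathcal B^2=\mathcal B$, this completes the induction. The bound for $U$ follows.

Definition \eqref{2.Z} means that $[iA,Z_l]=\mathcal BX_l$. Therefore
\begin{gather*}
e^{Z_l}iAe^{-Z_l}=iA-\int_0^1e^{\tau Z_l}(\mathcal BX_l)e^{-\tau Z_l}\,d\tau,\\
(\Dt e^{Z_l})e^{-Z_l}=\int_0^1e^{\tau Z_l}(\Dt Z_l)e^{-\tau Z_l}\,d\tau.
\end{gather*}
So \eqref{2.step} says that $(\Dt+iA+X_{l+1})e^{Z_l}=e^{Z_l}(\Dt+iA+X_l)$, which gives \eqref{2.conj}.
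\end{proof}

We next compare the errors with the dissipation. Put $\alpha_0:=\gamma(N+\frac12)^\theta$ and $D:=J(\Gamma-\alpha_0)$. This is the multiplier with the positive symbol $D_n=|\gamma\lambda_n^\theta-\alpha_0|$, and we write $\|z\|^2_D:=\<Dz,z\>$. For $\lambda_n\le2N$ we have $D_n\ge cN^{\theta-1}|\lambda_n-N-\frac12|$, and for $\lambda_n>2N$ we have $D_n\ge c\lambda_n^\theta$. Since the $\lambda_n$ are integers,
\begin{equation}\label{2.D}
N^{\theta-1}\|z\|^2+N^{-1}\|z\|_\theta^2+N^\theta\|P_{N/2}z\|^2\le C\|z\|^2_D.
\end{equation}

\begin{lemma}\label{Lem.err}
Uniformly with respect to $t$, $u_1$, $u_2$ and $z\in H^\theta$,
$$
|\<X_rz,Jz\>|+|\<[\Gamma,U]U^{-1}z,Jz\>|\le o(1)\|z\|_D^2.
$$
The commutator $[\Gamma,U]$ is a bounded operator in $H$.
\end{lemma}
\begin{proof}
We split $X_r$ into four parts. The first is $\mathcal BX_r$, of norm at most $C\rho^{1-3r}$. The second consists of the entries with $|n-m|>\rho^4$ and has operator norm at most $C\rho e^{-\rho^3}$. Both norms are $o(N^{\theta-1})$, which suffices by \eqref{2.D}. The third consists of the remaining entries of $X_r'$. It is skew-symmetric and commutes with $J$, so its contribution is zero. The fourth consists of the remaining entries of $X_r''$, for which $\lambda_n,\lambda_m\le N/2$. Its contribution is at most
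$$
C\rho\|P_{N/2}z\|^2\le C\rho N^{-\theta}\|z\|^2_D=o(1)\|z\|^2_D.
$$

We turn to the commutator. The entries of $[\Gamma,Z_l]$ are those of $Z_l$ multiplied by $\gamma(\lambda_n^\theta-\lambda_m^\theta)$. They vanish unless $\lambda_n,\lambda_m\ge N/4$, and in that range
$$
|\lambda_n^\theta-\lambda_m^\theta|\le CN^{\theta-1}|\lambda_n-\lambda_m|.
$$
The last factor is compensated by the divisors in \eqref{2.Z}, so
\begin{equation}\label{2.comm}
\nn{[\Gamma,Z_l]}\le C\rho N^{\theta-1}.
\end{equation}
From $[\Gamma,e^Z]=\int_0^1e^{\tau Z}[\Gamma,Z]e^{(1-\tau)Z}\,d\tau$ and the Leibniz rule we obtain
$$
\Big\|[\Gamma,U]U^{-1}-\sum_{l<r}[\Gamma,Z_l]\Big\|\le C\rho^{-3}\cdot\rho N^{\theta-1}=o(N^{\theta-1}).
$$
It remains to estimate the contribution of $[\Gamma,Z_l]$. For the entries of $Z_l''$ we have $|\lambda_n-\lambda_m|/(\lambda_n+\lambda_m)\le C\rho^4N^{-1/2}$. Hence
$$
\|[\Gamma,Z_l'']\|\le C\rho^5N^{-1/2}N^{\theta-1}=o(N^{\theta-1}).
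$$
For the entries of $Z_l'$, by \eqref{2.div} one of $\lambda_n,\lambda_m$ is at a distance at least $\rho^4/2$ from $N+\frac12$. Thus $(D_nD_m)^{1/2}\ge c\rho^2N^{\theta-1}$, and \eqref{2.comm} gives
$$
\|D^{-1/2}[\Gamma,Z_l']D^{-1/2}\|\le C\rho^{-1}.
$$
Since $J$ commutes with $D$, the lemma follows.
\end{proof}

The operator $U(t)$ is determined by the pair $u_1(t),u_2(t)$. The sets $\{v:V(U(t)v)\le0\}$ are therefore floating cones in the sense of \cite{KSZ}, and we can now prove the strong cone property for them.

\begin{theorem}\label{Th.cone}
Let $N$ satisfy \eqref{1.lat} and be large enough. There is $\mu=\mu(N)>0$ such that, for any solutions $u_1,u_2$ of \eqref{1.mod} and any solution $v$ of \eqref{1.var}, the function $z:=Uv$ satisfies
\begin{equation}\label{2.cone}
\frac d{dt}V(z)+2\alpha(t)V(z)\le-\mu\|z\|^2
\end{equation}
for almost all $t$, where $\alpha:=\alpha_0+16C_*(h_Q-h_P)\in[1,2\alpha_0]$.
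\end{theorem}
\begin{proof}
Put $Ev:=i(a-\tilde a)v+i(b-\tilde b)\bar v$. By \eqref{1.var} and \eqref{2.conj},
$$
\Dt z+(iA+\Gamma)z=-X_rz+[\Gamma,U]U^{-1}z-UEv-KUJWv.
$$
The right-hand side is locally bounded in $H$. Summing the energy identities of the individual Fourier modes, we see that $z\in L^2_{loc}(H^\theta)$ and that $V(z)$ is absolutely continuous. Together with Lemma \ref{Lem.err}, this gives
\begin{multline}\label{2.main}
\frac12\frac d{dt}V(z)+\alpha_0V(z)+(1-o(1))\|z\|^2_D\\
\le|\<UEv,Jz\>|-K\<UJWv,Jz\>.
\end{multline}

By \eqref{1.moll}, the first term on the right never exceeds $2C_*\|z\|^2$. If $h<\frac14$, then Lemma \ref{Lem.moll} and interpolation with \eqref{1.moll} show that the $L^{4/\theta}$ norms of $a-\tilde a$ and $b-\tilde b$ are at most $C\rho^{-r\theta/2}\le CN^{-2}$. Since $H^\theta\subset L^{q}$ for $\frac1q=\frac12-\frac\theta4$, in this case
$$
\|Ev\|\le CN^{-2}\|v\|_\theta\le C\rho N^{-2}\|z\|_\theta.
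$$
Using \eqref{2.D}, we conclude that, for all values of $h$,
\begin{equation}\label{2.E}
|\<UEv,Jz\>|\le8C_*h\|z\|^2+o(1)\|z\|^2_D.
\end{equation}

Now consider the last term of \eqref{2.main}. Lemma \ref{Lem.T} and the Jensen inequality give $\|W\|\le Ch^{1-1/r}$. By the Young inequality,
\begin{multline*}
|\<UJWv,Jz\>-\<Wz,z\>|\le C\rho^{-3}h^{1-1/r}\|z\|^2\\
\le C\rho^{-3/2}(h+\rho^{-3r/2})\|z\|^2\le o(1)\big(h\|z\|^2+\|z\|^2_D\big).
\end{multline*}
The symbol of $B$ is at least $2^{-s}$ for $\lambda_n>N/2$, so Lemma \ref{Lem.T} also gives
\begin{align*}
\<Wz,z\>&\ge2^{-s}\big(h_P\|Pz\|^2+h_Q\|Qz\|^2\big)-\|P_{N/2}z\|^2\\
&\ge2^{-s-1}\big(h\|z\|^2+(h_Q-h_P)V(z)\big)-o(1)\|z\|_D^2.
\end{align*}
Since $2^{-s-1}K=16C_*$, for large $N$ we get
$$
K\<UJWv,Jz\>\ge8C_*h\|z\|^2+16C_*(h_Q-h_P)V(z)-o(1)\|z\|^2_D.
$$
Inserting this and \eqref{2.E} into \eqref{2.main}, we find $\frac d{dt}V(z)+2\alpha V(z)\le-\|z\|^2_D$. By \eqref{2.D}, this implies \eqref{2.cone} with $\mu=cN^{\theta-1}$. The bounds for $\alpha$ hold because $\alpha_0\to\infty$.
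\end{proof}

\section{Inertial manifolds}\label{s3}
\begin{definition}\label{Def.IM}
A finite-dimensional embedded $C^1$ submanifold $\mathcal M_0\subset H^2$ is a \emph{$C^1$ inertial manifold} for \eqref{0.nls} if

1) it is positively invariant and contains every complete trajectory which is bounded in $H^2$;

2) there is $c>0$ such that for every solution $u$ one can find a solution $u_*(t)\in\mathcal M_0$, $t\ge t_0$, with $\|u(t)-u_*(t)\|_2\le Ce^{-ct}$. Here $C$ and $t_0$ depend only on $\|u(0)\|_2$.
\end{definition}

We obtain $\mathcal M_0$ as an open part of a global invariant graph for \eqref{1.mod}. Fix $N$ as in Theorem \ref{Th.cone} and so large that $|V(Uv)-V(v)|\le\frac12\|v\|^2$. From now on the constants may depend on $N$. The cone and squeezing properties are both contained in the following estimate.

\begin{lemma}\label{Lem.two}
Let $v$ solve \eqref{1.var} on $[t_1,t_2]$, let $0\le\nu\le\mu/4$, and let $\Lambda$ be a primitive of $\alpha+\nu$. Then, for $t\in[t_1,t_2]$,
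\begin{equation}\label{3.two}
e^{\Lambda(t)}\|v(t)\|\le C\big(e^{\Lambda(t_1)}\|Qv(t_1)\|+e^{\Lambda(t_2)}\|Pv(t_2)\|\big),
\end{equation}
where $C$ is independent of $t_1,t_2,u_1,u_2$ and $v$.
\end{lemma}
\begin{proof}
Since $|V(z)|\le\|z\|^2$, inequality \eqref{2.cone} gives $\frac d{dt}(e^{2\Lambda}V(z))\le-\frac\mu2e^{2\Lambda}\|z\|^2$. By the choice of $N$,
$$
-\tfrac32\|Pv\|^2\le V(z)\le\tfrac32\|Qv\|^2-\tfrac12\|Pv\|^2.
$$
Integrating, we obtain
\begin{multline*}
e^{2\Lambda(t_1)}\|Pv(t_1)\|^2+\mu\int_{t_1}^{t_2}e^{2\Lambda}\|z\|^2\,dt\\
\le3e^{2\Lambda(t_1)}\|Qv(t_1)\|^2+3e^{2\Lambda(t_2)}\|Pv(t_2)\|^2.
\end{multline*}
On the other hand, \eqref{1.var} implies $\|v(t)\|\le C\|v(t')\|$ for $0\le t-t'\le1$. If $t\le t_1+1$, we use this with $t'=t_1$. Otherwise we integrate its square over $t'\in[t-1,t]$. In both cases \eqref{3.two} follows.
\end{proof}

\begin{theorem}\label{Th.mod}
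Let $\mathcal M$ be the set of values $u(0)$ of all solutions $u(t)$, $t\in\R$, of \eqref{1.mod} with $\sup_{t\le0}\|Qu(t)\|<\infty$. Then $S_N(t)\mathcal M=\mathcal M$, and
$$
\mathcal M=\{p+M(p):\ p\in PH\},
$$
where $M\in C^1(PH,QH^\ell)$ for every $\ell$. For every solution $u$ of \eqref{1.mod} on $[0,\infty)$ there is a solution $u_*$ on $\mathcal M$ such that
\begin{equation}\label{3.track}
\|u(t)-u_*(t)\|\le C(1+\|u(0)\|)e^{-t},\qquad t\ge0.
\end{equation}
\end{theorem}
\begin{proof}
The invariance follows from the definition of $\mathcal M$. For the other assertions we follow the usual scheme, see \cite{MS88,Z14,KSZ}. We take $\nu=0$ unless stated otherwise.

{\it Step 1. A boundary value problem.} Let $\tau>0$. The map $p'\mapsto PS_N(\tau)p'$ of $PH$ into itself is continuous. By \eqref{3.two} with $t=t_1$, it is injective and has a Lipschitz inverse on its range. The range is therefore closed, and it is open by the invariance of domain. So for every $p\in PH$ there is a solution $u_{\tau,p}$ with
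$$
Qu_{\tau,p}(-\tau)=0,\qquad Pu_{\tau,p}(0)=p.
$$
By \eqref{1.Q}, $\|Qu_{\tau,p}(t)\|\le C$ for $t\ge-\tau$.

{\it Step 2. The Lipschitz graph.} For $\tau'>\tau$, estimate \eqref{3.two} on $[-\tau,0]$ gives
$$
\|u_{\tau,p}(t)-u_{\tau',p}(t)\|\le Ce^{-(t+\tau)}.
$$
Hence $u_{\tau,p}$ converges locally uniformly, as $\tau\to\infty$, to a complete solution $u_p$ with $Pu_p(0)=p$ and bounded $Q$-component. Let $v$ be the difference of any two solutions on $\mathcal M$. Letting $t_1\to-\infty$ in \eqref{3.two}, with $t_2=0$ and $\Lambda(0)=0$, we get
\begin{equation}\label{3.lip}
e^{\Lambda(t)}\|v(t)\|\le C\|Pv(0)\|,\qquad t\le0.
\end{equation}
Thus $u_p$ is unique, and $\mathcal M$ is the graph of the Lipschitz map $M(p):=Qu_p(0)$.

{\it Step 3. Exponential tracking.} For $\tau>0$ let $u_*^{(\tau)}$ be the solution on $\mathcal M$ with $Pu_*^{(\tau)}(\tau)=Pu(\tau)$. Since $M$ is bounded in $H$, estimate \eqref{3.two} gives \eqref{3.track} for $u_*^{(\tau)}$ on $[0,\tau]$. In particular, the points $u_*^{(\tau)}(0)$ lie in a compact part of $\mathcal M$. Any limit point as $\tau\to\infty$ generates the required solution $u_*$.

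{\it Step 4. Smoothness.} Fix $p$, and let $\Lambda$ correspond to the pair $(u_p,u_p)$, with $\Lambda(0)=0$. Let $\mathcal V$ be the linear space of solutions of \eqref{1.var} for this pair such that $\sup_{t\le0}e^{\Lambda(t)}\|v(t)\|<\infty$. Applying \eqref{3.two} with $\nu=\mu/4$ and letting $t_1\to-\infty$, we see that $v\mapsto Pv(0)$ is injective on $\mathcal V$.

Take sequences $p_j\ne p_j'$ converging to $p$ such that $(p_j-p'_j)/\|p_j-p_j'\|\to\xi$, and put $v_j:=(u_{p_j}-u_{p_j'})/\|p_j-p_j'\|$. By \eqref{3.lip}, on compact subintervals of $(-\infty,0]$ the $v_j$ are bounded in $H$, and $u_{p_j},u_{p_j'}$ converge uniformly to $u_p$. By Lemma \ref{Lem.reg} and the Arzel\`a--Ascoli theorem, a subsequence of $v_j$ converges locally uniformly in every $H^\ell$. The quantities $a,b,W,\alpha$ depend continuously on the pair of solutions, so we may pass to the limit in \eqref{1.var} and \eqref{3.lip}. The limit is thus the unique element $v^\xi\in\mathcal V$ with $Pv^\xi(0)=\xi$, and the whole sequence converges.

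Every unit vector $\xi\in PH$ arises in this way. Hence $v\mapsto Pv(0)$ is an isomorphism of $\mathcal V$ onto $PH$, and $\xi\mapsto Qv^\xi(0)$ is linear. We have shown that
$$
\frac{M(p_j)-M(p_j')}{\|p_j-p_j'\|}\to Qv^\xi(0)\quad\text{in }H^\ell.
$$
As $PH$ is finite-dimensional, $M$ is strictly differentiable at every point, and so it is of class $C^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.A}]
Let
$$
\mathcal U:=\{u\in H^s:\ \sup_{t\ge0}\|S(t)u\|_s<R\}.
$$
By Proposition \ref{Prop.dis}, this set is open in $H^s$, is positively invariant and contains all complete bounded trajectories. On $\mathcal U$ we have $S(t)=S_N(t)$. Therefore $\mathcal M_0:=\mathcal M\cap\mathcal U$ is an open part of $\mathcal M$ with property 1) of Definition \ref{Def.IM}.

Let $u$ solve \eqref{0.nls}. After a time depending only on $\|u(0)\|_2$, it satisfies $\|u\|_s\le R_s$ and hence solves \eqref{1.mod}. Theorem \ref{Th.mod} provides a solution $u_*$ on $\mathcal M$ which approaches $u$ exponentially in $H$. By Lemma \ref{Lem.reg}, both solutions are eventually bounded in $H^{s+1}$, so by interpolation the convergence is exponential in $H^s$. In particular, $\|u_*(t)\|_s\le R_s+\frac12$ for all large $t$. From then on $u_*$ solves \eqref{0.nls} and lies in $\mathcal M_0$, which proves 2).
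\end{proof}

\begin{remark}
The cubic form of the nonlinearity and assumption \eqref{0.cases} on its sign were used only in Proposition \ref{Prop.dis}. So for $d\le2$, Theorem \ref{Th.A} holds for any nonlinearity $ig(|u|^2)u$ with smooth real $g$ for which the conclusion of that proposition is true.
\end{remark}

\section{Non-existence in the weakly damped case}\label{s4}
In this section $\theta=0$, $\beta=4\gamma$ and $0<\gamma<\frac12$. We perturb the constant force $f_0:=(10\gamma^3)^{1/2}$. For $f=f_0$, the spatially homogeneous solutions satisfy the planar system
\begin{equation}\label{4.ode}
q'=-\gamma q-i\sigma(|q|^2-4\gamma)q+f_0.
\end{equation}
At an equilibrium, $I=|q|^2$ solves $I(\gamma^2+(I-4\gamma)^2)=10\gamma^3$. So there are three equilibria, with $I=\gamma$, $2\gamma$ and $5\gamma$.

The linearization of \eqref{0.nls} at a constant $q$ acts on the functions $y\cos(n\cdot x)$ and $y\sin(n\cdot x)$, with $y\in\C\simeq\R^2$ and $|n|^2=\lambda$, as the matrix
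$$
L_\lambda(q)=-\gamma-i\mathcal H_\lambda(q),\qquad
\mathcal H_\lambda(q)y:=\lambda y+\sigma\big((2|q|^2-4\gamma)y+q^2\bar y\big).
$$
The symmetric matrix $\mathcal H_\lambda$ has the eigenvalues $\lambda+\sigma(I-4\gamma)$ and $\lambda+\sigma(3I-4\gamma)$. The eigenvalues of $L_\lambda$ are $-\gamma\pm i(\det\mathcal H_\lambda)^{1/2}$.

Let $q_-$ be the equilibrium with $I=2\gamma$. Then $\det\mathcal H_\lambda(q_-)=\lambda^2-4\gamma^2$, so $q_-$ is a saddle of \eqref{4.ode}. The other two equilibria are stable foci. Let $q_+$ be the one with $I=5\gamma$ if $\sigma=1$, and the one with $I=\gamma$ if $\sigma=-1$. In both cases
\begin{equation}\label{4.pos}
\mathcal H_\lambda(q_+)\ge\lambda+\gamma,
\end{equation}
and the frequency $\omega(\lambda):=(\det\mathcal H_\lambda(q_+))^{1/2}$ is strictly increasing for $\lambda\ge0$. We write $L_\lambda^\pm:=L_\lambda(q_\pm)$.

System \eqref{4.ode} is dissipative and has divergence $-2\gamma$, so it has neither periodic orbits nor homoclinic loops. By the Poincar\'e--Bendixson theorem, its global attractor consists of the equilibria and the two unstable separatrices of $q_-$. Since the attractor is connected, one of the separatrices tends to $q_+$. We denote it by $q(t)$.

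\begin{lemma}\label{Lem.ode}
There is $\zeta\in\C$ such that, for all $\gamma\in(0,\frac12)$ outside a countable set and all $\lambda=j^2$ with integer $j\ge1$, the following holds. The equation
\begin{equation}\label{4.lin}
y'=L_\lambda(q(t))y+\zeta
\end{equation}
has a unique solution which is bounded as $t\to-\infty$. As $t\to+\infty$, it satisfies
\begin{equation}\label{4.as}
y(t)=-(L_\lambda^+)^{-1}\zeta+e^{-\gamma t}p_\lambda(t)+e^{tL_\lambda^+}d_\lambda+o(e^{-\gamma t}),
\end{equation}
where $p_\lambda$ is a combination of $\cos\omega(0)t$ and $\sin\omega(0)t$, and $d_\lambda\ne0$.
\end{lemma}
\begin{proof}
We treat $\lambda$ as a continuous parameter. Put $\lambda_*:=\sqrt3\gamma$ and $y_\pm:=-(L_\lambda^\pm)^{-1}\zeta$. The matrices $B_\pm(t):=L_\lambda(q(t))-L_\lambda^\pm$ are independent of $\lambda$, have zero trace and are $O(e^{-\gamma|t|})$ as $t\to\pm\infty$.

The matrix $L_\lambda^-$ is stable for $\lambda>\lambda_*$, while $L^-_{\lambda_*}$ has the eigenvalues $0$ and $-2\gamma$. Choose $\zeta$ outside the range of $L^-_{\lambda_*}$, so that $|y_-|\to\infty$ as $\lambda\downarrow\lambda_*$. For $\lambda>\lambda_*$, the solutions bounded at $-\infty$ are the bounded solutions of
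$$
y(t)=y_-+\int_{-\infty}^te^{(t-\tau)L_\lambda^-}B_-(\tau)y(\tau)\,d\tau.
$$
The matrices $e^{tL_\lambda^-}$, $t\ge0$, are bounded locally uniformly in $\lambda\ge\lambda_*$. So on a half-line $t\le-t_0$, with $t_0$ also locally uniform, the integral operator has norm at most $\frac13$. Hence $y$ exists, is unique, is real-analytic in $\lambda>\lambda_*$, and satisfies $|y(-t_0)|\ge\frac12|y_-|$. In particular, $|y(0)|\to\infty$ as $\lambda\downarrow\lambda_*$.

As $t\to+\infty$ we have $q(t)-q_+=e^{tL_0^+}c_0+O(e^{-2\gamma t})$ for some $c_0$. Thus $B_+(t)=e^{-\gamma t}B_0(t)+O(e^{-2\gamma t})$, where $B_0$ is a combination of $\cos\omega(0)t$ and $\sin\omega(0)t$. For $\lambda>0$ we have $\omega(\lambda)\ne\omega(0)$, so the equation $p'=(L_\lambda^++\gamma)p+B_0y_+$ has a unique solution $p_\lambda$ of the same form, and it is analytic in $\lambda$. For any solution $y$ of \eqref{4.lin}, the function $\hat y:=e^{-tL_\lambda^+}(y-y_+-e^{-\gamma t}p_\lambda)$ solves
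$$
\hat y'=e^{-tL_\lambda^+}B_+(t)e^{tL_\lambda^+}\hat y+e^{-tL_\lambda^+}O(e^{-2\gamma t}).
$$
The coefficient and the source are $O(e^{-\gamma t/2})$, uniformly for complex $\lambda$ near any positive number, and the coefficient has zero trace. Hence $\hat y$ has a limit
$$
d_\lambda=\Phi(\lambda)y(0)+\phi(\lambda),
$$
where $\Phi$ and $\phi$ are real-analytic on $(0,\infty)$ and $\det\Phi=1$. This proves \eqref{4.as}.

For the solution bounded at $-\infty$, the function $d_\lambda$ is real-analytic on $(\lambda_*,\infty)$ and unbounded near $\lambda_*$. So it has at most countably many zeros. The substitution $q=\gamma^{1/2}\check q(\gamma t)$, $y=\gamma^{-1}\check y(\gamma t)$ removes $\gamma$ from \eqref{4.ode} and \eqref{4.lin} and replaces $\lambda$ by $\lambda/\gamma$. Therefore $\zeta$ can be chosen independently of $\gamma$, and the vanishing of $d_\lambda$ depends only on $\lambda/\gamma$. It remains to exclude the countably many $\gamma$ for which some $j^2/\gamma$ is a zero.
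\end{proof}

A time shift of $q$ multiplies $d_\lambda$ by an invertible matrix, so it does not affect the lemma.

\begin{proof}[Proof of Theorem \ref{Th.B}]
We take $\gamma$ as in Lemma \ref{Lem.ode}. The force $f$ ranges over a small ball centred at $f_0$, in $H^2$ or in the complexification of this real space. The nonlinearity is a polynomial map of $H^2$, so the solutions constructed below by contraction are analytic in $f$.

{\it Step 1. A complete bounded trajectory.} For $\lambda\ge1>2\gamma$, the form $\mathcal H_\lambda(q_-)$ is uniformly equivalent to $\lambda|y|^2$ and is preserved by $e^{t(L_\lambda^-+\gamma)}$. So the linearization at $q_-$ has an exponential dichotomy in $H^2$, with a one-dimensional unstable space. Shift time so that $q(t)$ is close to $q_-$ for $t\le0$. The Lyapunov--Perron integral equation then has a unique solution $u_f\in C_b((-\infty,0],H^2)$ near $q_-$ whose unstable component at $t=0$ is the same as that of $q$. This solution of \eqref{0.nls} is analytic in $f$, and $u_{f_0}=q$.

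By the implicit function theorem, $q_+$ continues to an analytic family of equilibria $u_f^+$. Let $\mathcal L_f$ be the linearization at $u_f^+$ and put $G_f(t):=e^{t(\mathcal L_f+\gamma)}$. For real $f$ we have $\mathcal L_f+\gamma=-i\mathcal H$, where $\mathcal H$ is symmetric. By \eqref{4.pos}, $\<\mathcal Hw,w\>$ is equivalent to $\|w\|^2_1$. With this scalar product, $G_f$ is an orthogonal group in $H^1$ whose generator has compact resolvent. Hence its orbits are almost periodic in $H^1$. The group is also bounded on the domain $H^3$ of its generator, and by interpolation on $H^2$. For complex $f$, the operator $\mathcal L_f$ is a small bounded perturbation of $\mathcal L_{f_0}$, so the norm of $G_f(t)$ in $H^2$ is at most $Ce^{\gamma|t|/8}$.

Choose $t_0$ so that $q(t_0)$ is close to $q_+$, and shrink the ball of forces. Then $u_f$ extends to all $t\in\R$, and $w_f:=u_f-u_f^+$ satisfies $\|w_f(t)\|_2\le Ce^{-3\gamma t/4}$ for $t\ge t_0$. Write $\Dt w_f=\mathcal L_fw_f+\mathcal N_f(w_f)$, where $\mathcal N_f$ is at least quadratic. The vector
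$$
c_f:=e^{-t_0\mathcal L_f}w_f(t_0)+\int_{t_0}^\infty e^{-t\mathcal L_f}\mathcal N_f(w_f(t))\,dt
$$
is analytic in $f$. Uniformly in the complex ball,
\begin{equation}\label{4.scat}
w_f(t)=e^{t\mathcal L_f}c_f+O(e^{-3\gamma t/2})\quad\text{in }H^2.
\end{equation}

{\it Step 2. The obstruction.} The eigenvalues $-\gamma\pm i\omega(0)$ of $\mathcal L_{f_0}$ are simple and isolated. Let $1-\Pi_f$ be the Riesz projector of $\mathcal L_f$ for the two nearby eigenvalues, and put $c_f^\perp:=\Pi_fc_f$. Since $c_{f_0}$ is a constant function, $c^\perp_{f_0}=0$. For real $f$, let $\mathcal G_k(f)$ be the Gram determinant in $H$ of the vectors
$$
c_f^\perp,\ \mathcal L_f^{-1}c_f^\perp,\ \dots,\ \mathcal L_f^{-k}c_f^\perp.
$$
It is a real-analytic function of $f$.

Assume that $u_f^+$ and the trajectory $u_f$ lie in a $C^1$ submanifold of dimension $k$, and let $\mathcal T$ be its tangent space at $u_f^+$. By \eqref{4.scat}, $\|w_f(t)\|_2=O(e^{-\gamma t})$. Hence $\operatorname{dist}(w_f(t),\mathcal T)=o(e^{-\gamma t})$, and so $\operatorname{dist}(G_f(t)c_f,\mathcal T)\to0$ as $t\to\infty$. By almost periodicity, $G_f(t)c_f\in\mathcal T$ for all $t$. The span of this orbit is a $G_f$-invariant space of dimension at most $k$, so it is invariant under $\Pi_f$ and $\mathcal L_f^{-1}$. Consequently $\mathcal G_k(f)=0$.

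{\it Step 3. The function $\mathcal G_k$ is not identically zero.} Let
$$
f=f_0+\eb\zeta\sum_{j=1}^{k+1}\cos jx_1,
$$
and denote by a dot the derivative in $\eb$ at $\eb=0$. For $1\le j\le k+1$ and $\lambda=j^2$, the coefficient of $\cos jx_1$ in $\dot u_f$ solves \eqref{4.lin} and is bounded as $t\to-\infty$. The corresponding coefficient of $\dot u_f^+$ is $-(L_\lambda^+)^{-1}\zeta$. We apply $\Pi_f$ to \eqref{4.scat} and differentiate, using the Cauchy estimate for the remainder and the equality $c^\perp_{f_0}=0$. This gives
$$
\Pi_{f_0}\dot w_f(t)+\dot\Pi_f\,(q(t)-q_+)=e^{t\mathcal L_{f_0}}\dot c_f^\perp+O(e^{-3\gamma t/2}).
$$
Take the coefficient of $\cos jx_1$, multiply by $e^{\gamma t}$ and insert \eqref{4.as}. Up to $o(1)$, we get an identity between trigonometric polynomials with the frequencies $\omega(0)$ and $\omega(j^2)$. The term with $\dot\Pi_f$ contributes only to the first frequency. Comparing the parts with the second one, we find that the coefficient of $\cos jx_1$ in $\dot c_f^\perp$ is $d_{j^2}\ne0$.

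A real polynomial in $\mathcal L_{f_0}^{-1}$ which annihilates $\dot c^\perp_f$ must therefore vanish at the $2k+2$ distinct points $(-\gamma\pm i\omega(j^2))^{-1}$. So the vectors $\mathcal L_{f_0}^{-l}\dot c_f^\perp$, $0\le l\le k$, are linearly independent, and $\mathcal G_k(f)=\eb^{2k+2}(c+O(\eb))$ with $c>0$.

{\it Step 4. Genericity.} The smooth forces in our ball form a convex open subset of the Fr\'echet space $C^\infty(\T^d)$. Any of them can be joined by a segment to a smooth force with $\mathcal G_k\ne0$, and $\mathcal G_k$ is analytic on this segment. Thus the set $\{\mathcal G_k\ne0\}$ is open and dense there. The intersection of these sets over all $k$ is residual, and it is dense by the Baire theorem. By Step 2, for $f$ in this intersection no finite-dimensional $C^1$ submanifold contains both $u_f^+$ and the trajectory $u_f$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BGMR} D. Bambusi, B. Gr\'ebert, A. Maspero and D. Robert, \emph{Growth of Sobolev norms for abstract linear Schr\"odinger equations}, J. Eur. Math. Soc. 23 (2021), 557--583.
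\bibitem{Bou} J. Bourgain, \emph{On growth of Sobolev norms in linear Schr\"odinger equations with smooth time dependent potential}, J. Anal. Math. 77 (1999), 315--348.
\bibitem{DM} M. Darwich and L. Molinet, \emph{Some remarks on the nonlinear Schr\"odinger equation with fractional dissipation}, J. Math. Phys. 57 (2016), 101502.
\bibitem{Del} J.-M. Delort, \emph{Growth of Sobolev norms of solutions of linear Schr\"odinger equations on some compact manifolds}, Int. Math. Res. Not. (2010), 2305--2328.
\bibitem{FST88} C. Foias, G. Sell and R. Temam, \emph{Inertial manifolds for nonlinear evolutionary equations}, J. Differential Equations 73 (1988), 309--353.
\bibitem{Gh} J.-M. Ghidaglia, \emph{Finite dimensional behavior for weakly damped driven Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 5 (1988), 365--405.
\bibitem{Go96} O. Goubet, \emph{Regularity of the attractor for a weakly damped nonlinear Schr\"odinger equation}, Appl. Anal. 60 (1996), 99--119.
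\bibitem{Go97} O. Goubet, \emph{Approximate inertial manifolds for a weakly damped nonlinear Schr\"odinger equation}, Discrete Contin. Dyn. Syst. 3 (1997), 503--530.
\bibitem{Guo} Y. Guo, \emph{Inertial manifolds for the two-dimensional hyperviscous Navier--Stokes equations}, Indiana Univ. Math. J. 75 (2026), 157--180.
\bibitem{K20} A. Kostianko, \emph{Bi-Lipschitz Man\'e projectors and finite-dimensional reduction for complex Ginzburg--Landau equation}, arXiv:2002.05053.
\bibitem{KLSZ} A. Kostianko, X. Li, C. Sun and S. Zelik, \emph{Inertial manifolds via spatial averaging revisited}, arXiv:2006.15663.
\bibitem{KSZ} A. Kostianko, C. Sun and S. Zelik, \emph{Inertial manifolds for 3D complex Ginzburg--Landau equations with periodic boundary conditions}, arXiv:2106.10538.
\bibitem{LL} L. Lugiato and R. Lefever, \emph{Spatial dissipative structures in passive optical systems}, Phys. Rev. Lett. 58 (1987), 2209--2211.
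\bibitem{MS88} J. Mallet-Paret and G. Sell, \emph{Inertial manifolds for reaction diffusion equations in higher space dimensions}, J. Amer. Math. Soc. 1 (1988), 805--866.
\bibitem{MSM} X. Mora and J. Sol\`a-Morales, \emph{Existence and non-existence of finite-dimensional globally attracting invariant manifolds in semilinear damped wave equations}, in: Dynamics of Infinite Dimensional Systems, Springer, 1987, 187--210.
\bibitem{Nen} G. Nenciu, \emph{Adiabatic theory: stability of systems with increasing gaps}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 67 (1997), 411--424.
\bibitem{T97} R. Temam, \emph{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, 2nd ed., Springer, 1997.
\bibitem{W95} X. Wang, \emph{An energy equation for the weakly damped driven nonlinear Schr\"odinger equations and its application to their attractors}, Physica D 88 (1995), 167--175.
\bibitem{Z14} S. Zelik, \emph{Inertial manifolds and finite-dimensional reduction for dissipative PDEs}, Proc. Roy. Soc. Edinburgh Sect. A 144 (2014), 1245--1327.
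\end{thebibliography}
\end{document}
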